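\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\F}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\PP}{\mathcal P}
\newcommand{\GG}{\mathcal G}
\newcommand{\JJ}{\mathcal J}
\newcommand{\kg}{\mathsf g}
\newcommand{\km}{\mathsf m}
\newcommand{\kd}{\mathsf d}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\wh}{\widehat}

\title{A short proof of the isomorphism theorem for\\ Xu's contact Lie algebras, in corrected form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
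\maketitle

\begin{abstract}
We give a short, self-contained classification of the contact Lie algebras related to locally finite derivations that were studied by Su and Xu. A cubic identity shows that the Lie bracket determines the associative product up to a unit. After one variable is adjoined, the invariants can be read off from the units of a Poisson algebra. The isomorphism criterion printed by Su and Xu fails in both directions. We prove the correct criterion for all values of the parameters, and deduce the printed one in explicit ranges.
\end{abstract}

\section{Introduction}

\paragraph{Previous results.}
Xu \cite{X} constructed a large family of generalized contact Lie algebras. Su and Xu \cite{SX} gave normal forms $\mathcal K(\vec\ell,\sigma,\Gamma,\JJ)$ for them. Their main result, over an algebraically closed field of characteristic $0$, reads as follows.
\begin{quote}
\textbf{Statement SX} \cite[Theorem 4.1]{SX}. Two such algebras are isomorphic if and only if $(\vec\ell,\JJ)=(\vec\ell',\JJ')$ and $\Gamma'=\tau\Gamma$ for some $\tau\in\GG$.
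\end{quote}
Here $\GG$ is an explicit set of linear maps, recalled in Section~\ref{s:compare}. The graded subfamily $\vec\ell=(\ell_1,0,\dots,0)$, $\JJ=\{0\}$ had been treated by Osborn and Zhao \cite{OZ}; see also \cite{SS}. The argument in \cite{SX} is the only one I know for the whole family. It analyses ad-locally finite elements, and takes five lemmas, ten claims and about two hundred numbered formulas. All references to \cite{SX} are to the arXiv text; I have not compared it with the journal text.

\paragraph{What is new.}
\begin{enumerate}
\item Statement SX cannot be proved as printed, because it is false. Example~\ref{ex:one} refutes it by a direct computation. Examples~\ref{ex:two} and~\ref{ex:three} show that its ``if'' part also fails.
\item Theorem~\ref{main} is the correct criterion. It covers exactly the same algebras over the same fields, and is equally explicit. The main correction is that the distinguished index $0$ must be treated as half of one more pair of indices. Corollary~\ref{cor} recovers Statement SX verbatim in three ranges of parameters.
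\item The proof, in Sections~\ref{s:rigid}--\ref{s:suff}, is short and treats all parameters together. It uses no result of \cite{SX} or \cite{X}, and no locally finite elements.
\end{enumerate}

\paragraph{Sources of ideas.}
Recovering points from a Lie algebra goes back to Shanks and Pursell \cite{SP}. See Grabowski \cite{G1,G2} for Jacobi brackets on manifolds, and Skryabin \cite{Sk} for an algebraic approach to Cartan type algebras. Proposition~\ref{rigid} is a result of this kind. In its proof, the usual study of maximal subalgebras is replaced by an identity modelled on the ``differentiators'' of Billig and Futorny \cite{BF}. Adjoining a variable is the classical Poissonization \cite{L}. The related Poisson and Hamiltonian algebras were classified in \cite{SX2,Su}, and the block form in Lemma~\ref{matrix} parallels \cite[Definition 3.5]{Su}.

\section{The algebras and the theorem}

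Throughout, $\F$ is algebraically closed of characteristic $0$.

\subsection*{The algebras}
Let $0\ne\vec\ell\in\NN^6$, and let $I=\{1,\dots,n\}=I_1\sqcup\dots\sqcup I_6$ with $|I_j|=\ell_j$. Each $p\in I$ has a partner $\bar p$, and there is one further index $0$. Every index has a \emph{kind}, which is $\kg$, $\km$ or $\kd$. An element $p\in I_j$ has \emph{type} $j$, and this determines the following data.
\[
\begin{array}{c|cccccc}
\text{type of }p&1&2&3&4&5&6\\ \hline
\text{kinds of }(p,\bar p)&(\kg,\kg)&(\kg,\km)&(\km,\km)&(\kg,\kd)&(\km,\kd)&(\kd,\kd)\\
\ep_p&e_p+e_{\bar p}&e_p+e_{\bar p}&e_p+e_{\bar p}&e_p&e_p&0
\end{array}
\]
The index $0$ may have any kind. The symbols $e_i$, for $i$ of kind $\kg$ or $\km$, are a basis of a vector space $U$. We write $\alpha=\sum\alpha_ie_i$, set $\alpha_i=0$ for $i$ of kind $\kd$, and put
\[
\vt(\alpha)=\sum_{i\ne0}\alpha_i .
\]
Let $\Gamma\subset U$ be a subgroup containing every $\ep_p$ and a nonzero multiple of every $e_i$. Let
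\[
A=\F[\Gamma]\,[\,t_i: i\text{ of kind $\km$ or $\kd$}\,],
\]
where the group algebra $\F[\Gamma]$ has basis $x^\alpha$. We write $\F[t]$ for the polynomial ring in all the $t_i$. Define derivations $\partial_i$ by $\partial_ix^\alpha=\alpha_ix^\alpha$ and $\partial_it_k=\delta_{ik}$.

Give $x^\alpha$ the \emph{weight} $\vt(\alpha)$. Give $t_i$ weight $1$ if $i\ne0$ has kind $\kd$, and weight $0$ otherwise. Let $\partial$ be the derivation that multiplies each monomial by its weight. The Lie bracket on $A$ is
\begin{equation}\label{bracket}
[u,v]=\sum_{p\in I}x^{-\ep_p}(\partial_pu\,\partial_{\bar p}v-\partial_{\bar p}u\,\partial_pv)
+(2u-\partial u)\,\partial_0v-\partial_0u\,(2v-\partial v).
\end{equation}
This is $\mathcal K(\vec\ell,\sigma,\Gamma,\JJ)$ with $\sigma_p=-\ep_p$ and $\sigma_0=0$. The latter is the standing convention \cite[(3.6)]{SX} under which Statement SX is made. In the notation of \cite{SX}, the index $0$ has kind $\kg$ if $\JJ_0=\{0\}$, kind $\kd$ if $\Gamma_0=\{0\}$, and kind $\km$ otherwise. Primes refer to a second such algebra $A'$; we omit them on $x,t,e,\ep,\vt$.

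\begin{example}[Statement SX is false]\label{ex:one}
Consider the following two algebras, each with a basis $E(a,k,i)$, where $a,k\in\ZZ$ and $i\in\NN$.
\[
\begin{array}{c|c|c|c}
\vec\ell&\text{kind of }0&\Gamma&E(a,k,i)\\ \hline
\rule{0pt}{13pt}(0,0,0,1,0,0)&\kg&\ZZ e_0+\ZZ e_1&x^{ae_0+(2-k-i)e_1}\,t_{\bar1}^{\,i}\\
\rule{0pt}{13pt}(1,0,0,0,0,0)&\kd&\tfrac12\ZZ(e_1+e_{\bar1})+\ZZ(e_{\bar1}-e_1)&x^{(k/2-a)e_1+(k/2+a)e_{\bar1}}\,t_0^{\,i}
\end{array}
\]
The second group contains $\ep_1$, $2e_1$ and $2e_{\bar1}$, as required. In both algebras, \eqref{bracket} gives
\begin{align*}
[E(a,k,i),E(b,l,j)]={}&(kb-al)\,E(a+b,k+l-2,i+j)\\
&+\big((2-k)j-(2-l)i\big)\,E(a+b,k+l,i+j-1).
\end{align*}
(The sum over $I$ yields the second term in the first algebra, and the first term in the second.) So the algebras are isomorphic, although $\vec\ell\ne\vec\ell'$. This is Case~3 of the proof in \cite{SX}, which is said there not to occur.
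\end{example}

\subsection*{The theorem}
Add a new index $*$ of kind $\kg$, with partner $\bar*=0$ and with $\ep_*=2e_*$. According to the kinds of the pair $(*,0)$, it has type $1$, $2$ or $4$. Let $\tilde\ell_j$ be the number of elements of type $j$ in $\tilde I=I\cup\{*\}$. Let $K\subset\tilde I$ consist of the elements of types $1,2,3$, and let $Q$ consist of those of types $4,5$. Put
\[
V=\F e_*\oplus U=\bigoplus_{p\in K}V_p\oplus Z,\qquad V_p=\F e_p+\F e_{\bar p},\qquad
Z=\sum_{q\in Q}\F e_q,\qquad W=\sum_{i\text{ of kind }\km}\F e_i .
\]
For $p\in K$ define forms on $V$ by
\[
\omega_p(\alpha,\beta)=\alpha_p\beta_{\bar p}-\alpha_{\bar p}\beta_p,\qquad \mu_p=\omega_p(\ep_p,\cdot).
\]
Extend $\vt$ to $V$ by $\vt(e_*)=1$. For $\alpha\in U$ put $\wh\alpha=\alpha-\vt(\alpha)e_*$, and let
\[
M=2e_*+\wh\Gamma\subset V.
\]
This coset spans $V$ and contains $\ep_p$ for every $p\in K$, and $\vt=2$ on it. Hence, for a linear map $T:V\to V'$,
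\begin{equation}\label{conseq}
TM=M'\quad\Longrightarrow\quad T\wh\Gamma=\wh\Gamma'\ \text{ and }\ \vt\circ T=\vt .
\end{equation}

Call a linear isomorphism $T:V\to V'$ \emph{admissible} if $TW=W'$ and there are a bijection $\nu:K\to K'$ and scalars $b_p\ne0$ such that
\[
T\ep_p=\ep_{\nu p},\qquad \omega'_{\nu p}(T\alpha,T\beta)=b_p\,\omega_p(\alpha,\beta)\qquad(p\in K).
\]

\begin{theorem}\label{main}
The Lie algebras $A$ and $A'$ are isomorphic if and only if $\tilde\ell_j=\tilde\ell'_j$ for all $j$ and there is an admissible $T:V\to V'$ such that
\begin{enumerate}
\item[\rm(i)] $TM=M'$;
\item[\rm(ii)] if $\ell_6>0$ and $Q=\emptyset$, then $Te_*-e_*\in\wh\Gamma'$.
\end{enumerate}
\end{theorem}

Condition (ii) is a parity condition, since (i) already gives $2(Te_*-e_*)\in\wh\Gamma'$. Admissible maps have the following block form.

\begin{lemma}\label{matrix}
The admissible maps are exactly the maps
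\[
T\alpha=f\alpha\quad(\alpha\in Z),\qquad T\alpha=g_p\alpha+\mu_p(\alpha)h_p\quad(\alpha\in V_p,\ p\in K),
\]
where, for some type-preserving bijection $\nu:K\to K'$:
\begin{itemize}
\item $f:Z\to Z'$ is an isomorphism with $f(W\cap Z)=W'\cap Z'$;
\item $g_p:V_p\to V'_{\nu p}$ is an isomorphism with $g_p\ep_p=\ep_{\nu p}$, and $g_pe_{\bar p}\in\F e_{\overline{\nu p}}$ if $p$ has type $2$;
\item $h_p\in Z'$, and $h_p\in W'\cap Z'$ if $p$ has type $2$ or $3$.
\end{itemize}
If an admissible map exists, then $\tilde\ell_j=\tilde\ell'_j$ for $j\le5$.
\end{lemma}

\begin{proof}
The common radical of all the $\omega_r$ is $Z$, and that of the $\omega_r$ with $r\ne p$ is $V_p+Z$. So an admissible $T$ maps these spaces onto $Z'$ and $V'_{\nu p}+Z'$. The $Z'$-component of $T|_{V_p}$ kills $\ep_p$, so it has the form $\mu_p(\cdot)h_p$.

Now $W$ is the sum of its intersections with $Z$ and the $V_p$. For types $1,2,3$ we have $W\cap V_p=0,\ \F e_{\bar p},\ V_p$ respectively, and always $\mu_p(e_{\bar p})\ne0$. So the remaining conditions say exactly that $TW=W'$. For the converse take $b_p=\det g_p$. Finally, $\tilde\ell_5=\dim(W\cap Z)$ and $\tilde\ell_4+\tilde\ell_5=\dim Z$.
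\end{proof}

\section{The bracket determines the product}\label{s:rigid}

A \emph{Jacobi algebra} is a commutative unital $\F$-algebra $A\neq0$ with a Lie bracket of the form
\[
[u,v]=\Pi(u,v)+uDv-vDu,
\]
where $\Pi$ is an alternating biderivation and $D$ is a derivation. Thus $[u,v]=X_u(v)-vDu$, where $X_u=\Pi(u,\cdot)+uD$ is a derivation. A \emph{point} is a unital algebra homomorphism $\chi:A\to\F$.

\begin{proposition}\label{rigid}
Let $A$ and $A'$ be Jacobi algebras, each of which satisfies:
\begin{enumerate}
\item[\rm(a)] only $0$ vanishes at all points;
\item[\rm(b)] for every point $\chi$ there are $a,b\in\ker\chi$ with $\chi[a,b]\ne0$;
\item[\rm(c)] the algebra is spanned by brackets.
\end{enumerate}
If $\Theta:A\to A'$ is a Lie isomorphism, then $\Theta(1)$ is a unit and $u\mapsto\Theta(u)/\Theta(1)$ is an isomorphism of associative algebras.
\end{proposition}

\begin{proof}
Fix a point $\chi'$ of $A'$ and put $\xi=\chi'\circ\Theta$. We show that $\xi$ is a multiple of a point of $A$.

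\smallskip\noindent\emph{Step 1: a cubic identity.}
Let $a,b,c,f\in A$, and work in $A[[\zeta]]$. We have $[e^{-\zeta f}b,c]=e^{-\zeta f}(c_0+\zeta c_1)$ with $c_0,c_1\in A$. Each $[e^{\zeta f}a,e^{-\zeta f}c_i]$ is a polynomial in $\zeta$ of degree at most $1$, because $\Pi(f,f)=0$. So the coefficient of $\zeta^3$ in $[e^{\zeta f}a,[e^{-\zeta f}b,c]]$ vanishes. That is,
\[
\sum_{k=0}^3(-1)^k\binom3k\ad(f^{3-k}a)\,\ad(f^kb)=0 .
\]
Transport this operator identity to $A'$ by $\Theta$, and take its commutator twice with multiplication by $g\in A'$. This operation turns $\ad u\,\ad v$ into multiplication by $2X_u(g)X_v(g)$. Hence each linear functional $\eta=\eta_g$ on $A$, defined by $\eta_g(u)=\chi'(X_{\Theta u}(g))$, satisfies
\begin{equation}\label{cubic}
\sum_{k=0}^3(-1)^k\binom3k\eta(f^{3-k}a)\,\eta(f^kb)=0\qquad(a,b,f\in A).
\end{equation}

\smallskip\noindent\emph{Step 2: there is a point $\chi$ of $A$, with kernel $\mm$, such that every $\eta_g$ kills $\mm^2$.}
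Let $\eta\ne0$ satisfy \eqref{cubic}, and let $C$ be the quotient of $A$ by the ideal $\{u:\eta(uA)=0\}$. The functionals $u\mapsto\eta(ua)$ separate the elements of $C$, so their tensor products separate those of $C\otimes C$. Thus \eqref{cubic} says that
\[
(f\otimes1-1\otimes f)^3=0\qquad\text{for all }f\in C.
\]
The subalgebra $\F[f]$ has a point $f\mapsto\lambda$. Applying it to the second factor shows that $y=f-\lambda$ satisfies $y^3=0$. Then $0=(y\otimes1-1\otimes y)^4=6\,y^2\otimes y^2$, so $y^2=0$. Hence the nilradical of $C$ has codimension $1$ and, by polarization, square zero. So $\eta$ kills $\mm^2$ for the kernel $\mm$ of some point.

The $\eta_g$ form a vector space. Suppose two nonzero members $\eta_1,\eta_2$ kill $\mm_1^2,\mm_2^2$ with $\mm_1\ne\mm_2$. Their sum kills some $\mm_3^2$, and by symmetry we may assume $\mm_3\ne\mm_1$. Then $\eta_1$ kills $\mm_1^2+\mm_2^2\mm_3^2=A$, a contradiction. So one $\mm$ serves for all $g$.

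\smallskip\noindent\emph{Step 3: $\xi[\mm^2,A]=0$.}
Put $\rho(u)=-\chi'(D'\Theta u)$. By Step 2,
\begin{equation}\label{eigen}
\xi[u,v]=\eta_{\Theta v}(u)+\rho(u)\xi(v)=\rho(u)\xi(v)\qquad(u\in\mm^2,\ v\in A).
\end{equation}
Let $f\in\mm$ and $\delta=\ad(f^2)$. The form of the bracket gives
\begin{equation}\label{square}
\delta v=2f[f,v]-f^2Dv\equiv2\chi([f,v])\,f\pmod{\mm^2}.
\end{equation}
The squares $f^2$ span $\mm^2$, so $[\mm^2,A]\subset\mm$. Applying \eqref{square} twice now gives $\delta^2A\subset\mm^2$. By \eqref{eigen} we have $\xi\delta=\rho(f^2)\xi$, so $\delta$ preserves $\ker\xi$. By (b) for $\chi'$, there are $a,b\in\ker\xi$ with $\xi[a,b]\ne0$. Then
\[
\rho(f^2)^3\,\xi[a,b]=\xi\delta^3[a,b]=\sum_{k=0}^3\binom3k\xi[\delta^ka,\delta^{3-k}b]=0
\]
by \eqref{eigen}, because each bracket in the sum has one entry in $\mm^2$ and the other in $\ker\xi$. So $\rho(\mm^2)=0$, and the claim follows from \eqref{eigen}.

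\smallskip\noindent\emph{Step 4: $\xi\in\F\chi$.}
For $f\in\mm$ and $u,v\in A$, Step 3 and \eqref{square} give
\[
0=\xi\delta[u,v]=\xi[\delta u,v]+\xi[u,\delta v]=2\chi[f,u]\,\xi[f,v]-2\chi[f,v]\,\xi[f,u].
\]
So if $f\in\mm$ and the functional $\chi[f,\cdot]$ is nonzero, then $\xi[f,\cdot]=c_f\,\chi[f,\cdot]$ for a scalar $c_f$. If $\chi[f,\cdot]$ and $\chi[g,\cdot]$ are linearly independent, then $c_f=c_{f+g}=c_g$. By (b), the map $f\mapsto\chi[f,\cdot]$ has rank at least $2$ on $\mm$, so all the $c_f$ equal one constant $c$. The elements $f$ in question span $\mm$. Hence $\xi-c\chi$ kills $[\mm,A]$. Since $A=\F\oplus\mm$, we have $[\mm,A]=[A,A]=A$. So $\xi=c\chi$.

\smallskip
It follows that $\Theta(1)\Theta(uv)-\Theta(u)\Theta(v)$ vanishes at $\chi'$. As $\chi'$ was arbitrary, it is zero by (a). Taking $u=v=\Theta^{-1}(1)$ shows that $\Theta(1)$ is a unit, and the proposition follows.
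\end{proof}

We return to the algebras \eqref{bracket}. For each index $i\ne*$, put $y_i=t_i$ if $i$ has kind $\km$ or $\kd$. Otherwise put $y_i=x^{c_ie_i}$, where $0\ne c_ie_i\in\Gamma$. Then
\begin{equation}\label{coords}
\partial_iy_i\text{ is a unit},\qquad\partial_ky_i=0\quad(k\ne i).
\end{equation}

\begin{lemma}\label{hyp}
The algebras \eqref{bracket} are Jacobi algebras satisfying {\rm(a)}, {\rm(b)} and {\rm(c)}.
\end{lemma}

\begin{proof}
The bracket has the required form, with $D=2\partial_0$.

(a) A nonzero element is a Laurent polynomial in finitely many variables, so it has a nonzero value. The corresponding character of a finitely generated subgroup of $\Gamma$ extends to $\Gamma$, because $\F^\times$ is divisible.

(b) By \eqref{coords}, $\Pi(y_1,y_{\bar1})$ is a unit. Take $a=y_1-\chi(y_1)$ and $b=y_{\bar1}-\chi(y_{\bar1})$.

(c) The operator $\partial_i$ maps $x^\alpha\F[t]$ onto itself unless $i$ has kind $\kg$ and $\alpha_i=0$. Since $\ad1=2\partial_0$, it remains to treat $x^\alpha\F[t]$ when $0$ has kind $\kg$ and $\alpha_0=0$. Let $p\in I$, $\{i,k\}=\{p,\bar p\}$ and $u\in x^{\alpha+\ep_p}\F[t]$. Then $x^{-\ep_p}\partial_iu$ is a scalar multiple of $[y_k,y_k^{-1}u]$ if $k$ has kind $\kg$, and of $[t_k,u]$ otherwise. So $x^\alpha\F[t]\subset[A,A]$, unless all indices have kind $\kg$ and $\alpha_i=-1$ for all $i\ne0$. In that case $[y_0,y_0^{-1}x^\alpha]=-c_0(2n+4)x^\alpha$.
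\end{proof}

\section{Necessity}\label{s:nec}

\subsection*{The Poisson model}
Let $\PP=\F[V][t]$, with derivations $\partial_i$ (now including $\partial_*$) and weights defined as before. It is a Poisson algebra, with one tensor factor for each pair, under
\begin{equation}\label{poisson}
\{f,g\}=\sum_{p\in\tilde I}x^{-\ep_p}(\partial_pf\,\partial_{\bar p}g-\partial_{\bar p}f\,\partial_pg).
\end{equation}
For $u\in A$ of weight $k$, put $\wh u=x^{-ke_*}u$. This extends to an algebra isomorphism of $A$ onto a subalgebra $\wh A\subset\PP$ of weight $0$. Put $s=x^{2e_*}$. Then
\begin{equation}\label{model}
\{s\wh u,s\wh v\}=s\,\wh{[u,v]} .
\end{equation}
Indeed, let $u,v$ have weights $k,l$. The sum over $I$ in \eqref{bracket} has weight $k+l-2$, and the terms $p\in I$ of \eqref{poisson} give $x^{(4-k-l)e_*}$ times this sum. The rest of \eqref{bracket} is $(2-k)u\,\partial_0v-(2-l)v\,\partial_0u$. It has weight $k+l$, and the term $p=*$ gives $x^{(2-k-l)e_*}$ times it. Thus the Lie algebra $A$ is isomorphic to $s\wh A\subset\PP$.

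\subsection*{Proof of necessity in Theorem~\ref{main}}
Let $\Theta:A\to A'$ be a Lie isomorphism. By Proposition~\ref{rigid} and Lemma~\ref{hyp}, $\Theta=w\varphi$ with $w$ a unit and $\varphi$ an algebra isomorphism. Since $s$ has weight $2$, the algebra $R=\wh A[s^{\pm1}]$ is a Laurent polynomial ring over $\wh A$. Define an algebra isomorphism
\[
\Phi:R\to R',\qquad\wh u\mapsto\wh{\varphi(u)},\qquad s\mapsto s\wh w .
\]
It sends $s\wh u$ to $s\,\wh{\Theta u}$, so by \eqref{model} it preserves brackets on $s\wh A$. By the Leibniz rule, $R$ and $R'$ are Poisson subalgebras and $\Phi$ is a Poisson isomorphism. We now read off the invariants.

\smallskip\noindent\emph{The coset $M$.}
The algebra $R$ is the polynomial ring in the $\wh t_i$ over $\F[\Lambda]$, where $\Lambda=\wh\Gamma+2\ZZ e_*$. As $\Lambda$ is torsion-free, the units of $R$ are the nonzero multiples of the $x^\alpha$ with $\alpha\in\Lambda$. So
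\[
\Phi(x^\alpha)=\psi(\alpha)x^{T\alpha}
\]
for a group isomorphism $T:\Lambda\to\Lambda'$ and a character $\psi$. The units lying in $s\wh A$ are those with $\alpha\in M$. Hence $TM=M'$.

\smallskip\noindent\emph{Linearity.}
The restrictions of the $\partial_i$ to $R$ are linearly independent over $\PP$: evaluate a relation on $s$, and then on the $\wh y_i$, using \eqref{coords}. For $\alpha\in V$, let $H_\alpha$ be the restriction to $R$ of
\[
x^{-\alpha}\{x^\alpha,\cdot\}=\sum_{p\in\tilde I}x^{-\ep_p}(\alpha_p\partial_{\bar p}-\alpha_{\bar p}\partial_p).
\]
The map $\alpha\mapsto H_\alpha$ is linear and injective. For $\alpha\in\Lambda$, the operator $H_\alpha$ preserves $R$, and $\Phi H_\alpha\Phi^{-1}=H_{T\alpha}$. Since $\Lambda$ and $\Lambda'$ span $V$ and $V'$, the map $T$ extends to a linear isomorphism $V\to V'$, and this formula holds for all $\alpha\in V$.

\smallskip\noindent\emph{The subspace $W$.}
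For $f\in R$, we have $H_\alpha=\{f,\cdot\}$ if and only if $\partial_if=\alpha_i$ for all $i$. If $\alpha\in W$, a solution is
\[
t(\alpha)=\sum_{i\text{ of kind }\km}\alpha_it_i .
\]
If $\alpha\notin W$ there is no solution, because $\partial_if$ has no constant term when $i$ has kind $\kg$. So $W$ consists of those $\alpha$ for which $H_\alpha$ is inner. Hence $TW=W'$.

\smallskip\noindent\emph{The vectors $\ep_p$ and the forms $\omega_p$.}
Apply $\Phi$ to $\{x^\alpha,x^\beta\}=\sum_{p\in K}\omega_p(\alpha,\beta)x^{\alpha+\beta-\ep_p}$ and cancel $\Phi(x^{\alpha+\beta})$. This gives
\[
\sum_{p\in K'}\omega'_p(T\alpha,T\beta)\,x^{-\ep_p}=\sum_{p\in K}\psi(\ep_p)^{-1}\omega_p(\alpha,\beta)\,x^{-T\ep_p}
\]
for $\alpha,\beta\in\Lambda$, and hence for $\alpha,\beta\in V$. On each side the exponents are distinct and the forms are nonzero. So the terms match in pairs, and $T$ is admissible.

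\smallskip\noindent\emph{The numbers $\tilde\ell_j$.}
For $j\le5$ use Lemma~\ref{matrix}. The transcendence degree of $R$ over $\F[\Lambda]$ is the number of variables $t_i$, which is $\dim W+\dim Z+2\ell_6$. It is preserved by $\Phi$, so $\ell_6=\ell_6'$.

\smallskip\noindent\emph{Parity.}
Suppose $Q=\emptyset$, so that $Q'=\emptyset$, and let $r\in I_6$. As $t_r$ Poisson commutes with every $x^\alpha$, the element $f=\wh t_r=x^{-e_*}t_r$ satisfies $\{f,x^\alpha\}=-fH_{e_*}(x^\alpha)$ for $\alpha\in\Lambda$. Applying $\Phi$ shows that $g=x^{Te_*}\Phi(f)\in\PP'$ Poisson commutes with $x^\beta$ for all $\beta\in\Lambda'$.

Since $\Lambda'$ spans $V'$ and $Q'=\emptyset$, it follows that $\partial_ig=0$ for all $i$ of kind $\kg$ or $\km$. Now $\partial_i$ is injective on $x^\gamma\F[t]$ when $\gamma_i\ne0$, so $g\in\F[t]$. But $0\ne x^{-Te_*}g\in\wh A'$, and all exponents of $x$ occurring in $\wh A'$ lie in $\wh\Gamma'-\NN e_*$. So $Te_*\in ke_*+\wh\Gamma'$ for some $k$. Applying $\vt$ and using \eqref{conseq} gives $k=1$. This is (ii). \qed

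\section{Sufficiency}\label{s:suff}

Let $T$ be as in Theorem~\ref{main}, and identify $I_6$ with $I_6'$. By \eqref{model}, it suffices to find a Poisson isomorphism $\PP\to\PP'$ that maps $s\wh A$ onto $s\wh A'$.

\smallskip\noindent\emph{A presentation of $\PP$.}
For $p\in K$ put $\pi_p=x^{\ep_p}$. For $q\in Q$ put $\pi_q=-x^{\ep_q}t_{\bar q}$ and $\mu_q(\alpha)=\alpha_q$. The $\mu_p$ with $p\in K\cup Q$ form a basis of
\[
Y=\{\lambda\in V^*:\lambda(\ep_p)=0\text{ for all }p\in K\}.
\]
Extend $\mu_p\mapsto\pi_p$ to a linear map $\pi:Y\to\PP$. Let $B$ be the subalgebra generated by $\F[V]$ and $t(W)$. Then $\PP$ is the polynomial ring over $B$ in the $\pi_q$ $(q\in Q)$ and the $t_r,t_{\bar r}$ $(r\in I_6)$.

For $f\in B$ put $\nabla f=\sum_i\partial_if\otimes e_i\in B\otimes V$. Thus $\nabla x^\alpha=x^\alpha\otimes\alpha$ and $\nabla t(\alpha)=1\otimes\alpha$. For $f,g\in B$, formula \eqref{poisson} gives
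\begin{equation}\label{table}
\begin{gathered}
\{f,g\}=\sum_{p\in K}x^{-\ep_p}\omega_p(\nabla f,\nabla g),\qquad\{\pi(\lambda),f\}=\lambda(\nabla f),\\
\{\pi(\lambda_1),\pi(\lambda_2)\}=0,\qquad\{t_r,t_{\bar r}\}=1 .
\end{gathered}
\end{equation}
All other brackets of $t_r$ or $t_{\bar r}$ with these generators vanish.

\smallskip\noindent\emph{Transport by $T$.}
The $\ep_p$ with $p\in K$ are independent and $\F^\times$ is divisible. So there is a character $\psi:V\to\F^\times$ with $\psi(\ep_p)=b_p^{-1}$ for $p\in K$. Define an algebra map $\Phi_1:\PP\to\PP'$ that fixes $t_r,t_{\bar r}$ and sends
\[
x^\alpha\mapsto\psi(\alpha)x^{T\alpha},\qquad t(\alpha)\mapsto t(T\alpha),\qquad\pi(\lambda)\mapsto\pi'(\lambda T^{-1}).
\]
The two prescriptions for $\pi_p=x^{\ep_p}$, $p\in K$, agree because $\mu_pT^{-1}=b_p^{-1}\mu'_{\nu p}$. The same recipe with $T^{-1}$ and $1/(\psi\circ T^{-1})$ gives the inverse map. On $B$ we have $\nabla\Phi_1=(\Phi_1\otimes T)\nabla$, and $\Phi_1(x^{-\ep_p})=b_px^{-\ep_{\nu p}}$. So $\Phi_1$ preserves \eqref{table} and is a Poisson isomorphism.

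\smallskip\noindent\emph{A twist of the variables of type $6$.}
If $\ell_6=0$, put $z=0$. If $\ell_6>0$, choose $z\in Z'$ such that, for both signs,
\begin{equation}\label{twist}
Te_*-e_*\equiv\pm z\pmod{\wh\Gamma'} .
\end{equation}
To see that this is possible, note that one sign implies the other, since $2(Te_*-e_*)\in\wh\Gamma'$. If $Q=\emptyset$, then $z=0$ works by (ii). Otherwise $e_q-e_*\in\wh\Gamma$ for $q\in Q$, so $e_*\in Z+\wh\Gamma$, and likewise for $A'$. Hence $Te_*-e_*\in Z'+\wh\Gamma'$.

Put $\Omega=\sum_{r\in I_6}t_rt_{\bar r}$. Let $\Phi_2$ be the algebra automorphism of $\PP'$ that fixes $B'$ and sends
\[
t_r\mapsto x^zt_r,\qquad t_{\bar r}\mapsto x^{-z}t_{\bar r},\qquad\pi'(\lambda)\mapsto\pi'(\lambda)+\lambda(z)\Omega .
\]
This is consistent because $\mu'_p(z)=0$ for $p\in K'$, and the inverse is given by $-z$. The element $x^z$ Poisson commutes with $B'$, and
\[
\{\pi'(\lambda),x^{\pm z}\}=\pm\lambda(z)x^{\pm z},\qquad\{\Omega,t_r\}=-t_r,\qquad\{\Omega,t_{\bar r}\}=t_{\bar r}.
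\]
So $\Phi_2$ preserves the brackets of the generators. Thus $\Phi=\Phi_2\Phi_1$ is a Poisson isomorphism.

\smallskip\noindent\emph{The image of $s\wh A$.}
Up to a unit of $\wh A$, the element $s^{-1}\pi_p$ equals $1$ for $p\in K$ and $\wh t_{\bar p}$ for $p\in Q$. So $\wh A$ is generated by
\[
\F[\wh\Gamma],\qquad t(W),\qquad\{\wh t_r,\wh t_{\bar r}:r\in I_6\},\qquad s^{-1}\pi(Y).
\]
The map $\Phi$ sends the first two sets onto their primed counterparts. By \eqref{twist} and (i), it multiplies each of $\wh t_r$, $\wh t_{\bar r}$ and $s$ by a unit of $\wh A'$. Up to such a unit, it sends $s^{-1}\pi(\lambda)$ to $s^{-1}\pi'(\lambda T^{-1})$ plus a scalar multiple of $s^{-1}\Omega=\sum_r\wh t_r\wh t_{\bar r}$. Hence $\Phi(\wh A)=\wh A'$ and $\Phi(s\wh A)=s\wh A'$. This completes the proof of Theorem~\ref{main}. \qed

\section{Comparison with the printed statement}\label{s:compare}

Restricted to $U$, the set $\GG$ of \cite[(4.1)--(4.14)]{SX} is as follows. Let $\GG_0$ consist of the maps $\tau:U\to U$ with these two properties.
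\begin{itemize}
\item On $Z\cap U$ and on the $V_p$ with $p\ne*$, the map $\tau$ has the block form of Lemma~\ref{matrix}, with $Z\cap U$ and $K\setminus\{*\}$ in place of $Z$ and $K$, and with $h_p=0$ for types $2$ and $3$.
\item If $0$ has kind $\kg$ or $\km$, then $\vt\tau=\vt$ and $\tau e_0=b_0e_0+h_0$. Here $b_0\ne0$ and $h_0\in Z\cap U$, with $h_0=0$ for kind $\km$.
\end{itemize}
If $0$ has kind $\km$ or $\kd$, then $\GG=\GG_0$. If it has kind $\kg$, then $\GG=\GG_0\cup\bigcup_{p\in I_1}\GG_0\kappa_p$, where $\kappa_p$ replaces $(\alpha_0,\alpha_p,\alpha_{\bar p})$ by
\[
\big(\tfrac12(\alpha_{\bar p}-\alpha_p),\ -\tfrac12\vt(\alpha)-\alpha_0,\ -\tfrac12\vt(\alpha)+\alpha_0\big).
\]

\begin{corollary}\label{cor}
Statement SX holds as printed in each of the following cases:
\begin{enumerate}
\item[\rm(1)] $0$ has kind $\km$ in $A$, and $\ell_5=0$;
\item[\rm(2)] $0$ has kind $\kg$ in $A$, and $\ell_4=\ell_5=\ell_1\ell_6=0$;
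\item[\rm(3)] $0$ has kind $\kd$ in both $A$ and $A'$, and $\ell_2=\ell_3=\ell_5=\ell_1\ell_4=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
We first show that either side of Statement SX forces $\vec\ell$ and the kind of $0$ to agree in $A$ and $A'$. This is clear for the right-hand side. Let $T$ be as in Theorem~\ref{main}. Since $W\cap Z=0$, the map $T$ sends $\F e_{\bar p}$ onto $\F e_{\overline{\nu p}}$ for each $p$ of type $2$. Now $\vt(e_{\bar p})=0$ only for $p=*$. So if $*$ has type $2$ in either algebra, then $\nu(*)=*$. In case (2) we also have $Z'=0$, so $*$ does not have type $4$ in $A'$. In each case $*$ therefore has the same type in both algebras, and $\vec\ell=\vec\ell'$. So we may assume $V=V'$.

Call $T$ \emph{based} if $Te_*=e_*$ and $\vt T=\vt$. Based maps correspond bijectively to linear maps $\tau:U\to U$ by $T\wh\alpha=\wh{\tau\alpha}$, that is,
\[
T\alpha=\tau\alpha+(\vt(\alpha)-\vt(\tau\alpha))e_*\qquad(\alpha\in U).
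\]
For a based map, (i) means $\tau\Gamma=\Gamma'$, and (ii) is automatic. By Lemma~\ref{matrix}, a based map is admissible exactly when $\tau\in\GG_0$. Indeed, in cases (1) and (2) admissibility forces $Te_0\in\F e_0$, so $TU=U$ and $\tau=T|_U$, and the two lists of conditions coincide. In case (3) we have $e_*\in Z$ and $W=0$, and the $e_*$-component of $T$ is absorbed into $f$ and the $h_p$.

It remains to consider maps $T$ that are not based. There are none in case (1), since $\nu(*)=*$. There are none in case (3) with $\ell_4=0$, since $Z=\F e_*$. In case (3) with $\ell_1=0$, every linear isomorphism is admissible, so we may replace $T$ by the based map that agrees with it on $\wh U$.

In case (2), such a $T$ has $p=\nu^{-1}(*)\in I_1$. So $\ell_6=0$ and (ii) is vacuous. Let $S_p$ be the admissible involution with $\ep_*\leftrightarrow\ep_p$ and $e_0\leftrightarrow e_{\bar p}-e_p$ that fixes the other basis vectors. It preserves $\vt$, and $S_p\wh\alpha=\wh{\kappa_p\alpha}$. The $\vt$-preserving admissible maps with $\nu(p)=*$ are the maps $T_0S_p$ with $T_0$ based and admissible. They correspond to the elements $\tau\in\GG_0\kappa_p$ by $T\wh\alpha=\wh{\tau\alpha}$. Since $M=\ep_p+\wh\Gamma$, condition (i) again means $\tau\Gamma=\Gamma'$.
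\end{proof}

\begin{example}[The ``if'' part of Statement SX fails]\label{ex:two}
Let $\vec\ell=\vec\ell'=(0,1,0,0,0,0)$, with $0$ of kind $\kd$. Then $Z=\F e_*$ and $W=\F e_{\bar1}$. An admissible map preserving $\vt$ fixes $e_*$, $e_{\bar1}$ and $\ep_1$, so it is the identity. Hence $\Gamma=\ZZ e_1+\ZZ e_{\bar1}$ and $\Gamma'=\ZZ e_1+\frac12\ZZ e_{\bar1}$ give non-isomorphic algebras. Yet the element $e_1\mapsto e_1+\frac12e_{\bar1}$, $e_{\bar1}\mapsto\frac12e_{\bar1}$ of $\GG$ maps $\Gamma$ onto $\Gamma'$. (Formula (4.57) of \cite{SX} treats $[t_0,t_{\bar1}]$ as $0$, whereas it equals $-2t_{\bar1}$.)
\end{example}

\begin{example}[Condition (ii) is needed]\label{ex:three}
Let $\vec\ell=\vec\ell'=(1,0,0,0,0,1)$, with $0$ of kind $\kg$. Take $\Gamma=\ZZ e_0+\ZZ e_1+\ZZ e_{\bar1}$ and $\Gamma'=\kappa_1\Gamma$. Then $S_1M=M'$. We have $e_0\in\Gamma'$ and $\Gamma'\cap V_1=\ZZ\ep_1+\ZZ(e_{\bar1}-e_1)$, so $\vt$ is even on $\Gamma'\cap V_1$. Suppose an admissible $T$ satisfies (i) and (ii). If $\nu(*)=*$, then $Te_1\in\Gamma'\cap V_1$. If $\nu(*)=1$, then (ii) gives $\frac12\ep_1\in\Gamma'\cap V_1$. Both vectors have $\vt=1$, a contradiction. So the algebras are not isomorphic, although $\kappa_1\in\GG$.
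\end{example}

\end{document}
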